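# Sharp Error Estimates for the Finite Transposition Method for Backward Stochastic Differential Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The finite transposition method approximates a backward stochastic differential equation (BSDE) using $N$ time steps and Wiener chaos of order $M$. Its mean-square error is known to be $O(N^{-1}+M^{-1})$ when the generator is twice differentiable and the terminal value has several Malliavin derivatives. We show that the method is quasi-optimal and determine its rates. Under weaker hypotheses than before, the error is $O(N^{-1}+M^{-2})$. For smoother data it is $O(N^{-1}+M^{-\kappa})$ with $\kappa$ arbitrary, and for Gevrey data it is $O(N^{-1}+e^{-cM^\gamma})$. For a merely Lipschitz generator and one $\frac12$-Hölder Malliavin derivative, it is $O(N^{-1}\log^2N+M^{-1})$. Examples show that the algebraic exponents and the logarithm are optimal.

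**2020 Mathematics Subject Classification.** 65C30, 60H35, 60H10, 60H07.

**Key words.** Backward stochastic differential equation, finite transposition method, Wiener chaos, optimal convergence rate.

## 1 Introduction

Let $W$ be an $\mathbb R^d$-valued Brownian motion and $\xi\in L^2_{\mathcal F_T}(\Omega;\mathbb R^n)$. We study how accurately the finite transposition method approximates the adapted solution of

$$
dy(t)=f(t,y(t),Y(t))\,dt+Y(t)\,dW(t),\quad t\in[0,T],\qquad y(T)=\xi. \tag{1.1}
$$

Such equations go back to Bismut [1] in the linear case and to Pardoux and Peng [19] in the Lipschitz case. The error of a time discretization depends on the mean-square time regularity of $Y$. For Lipschitz functionals of a diffusion, this regularity was established by Zhang [23]; see also [2]. Irregular functions of finitely many values of a forward process are treated in [9, 10, 12].

For terminal values without such structure, the standard result is that of Hu, Nualart and Song [14]. It requires two Malliavin derivatives of $\xi$ and two derivatives of $f$, as does its recent extension to Volterra equations [7]. Schemes based on Wiener chaos were developed by Briand and Labart [4] and by Diaz-Lozano and Di Nunno [6].

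The finite transposition method was announced in [22] and rests on the transposition solutions of [17]. Its error analysis is due to P. Wang, Y. Wang and X. Zhang [21]. Write $\Psi_{N,M}$ for the mean-square error. Their main result, [21, Theorem 4.2], is

$$
\Psi_{N,M}\le C\big(N^{-1}+M^{-1}\big). \tag{1.2}
$$

Its hypothesis, called (H)$_M$, consists of the following conditions:

- $\xi\in\mathbb D^{2,q}\cap\mathbb D^{M,2}$ for some $q>4$, and $D_s\xi$, $D_tD_s\xi$ are uniformly bounded in $L^q$;
- the first $M$ chaos kernels of $\xi$ satisfy a Hölder condition;
- $f$ has bounded continuous first and second derivatives in $(y,Y)$;
- the first Malliavin derivative satisfies

$$
\mathbb E|D_s\xi-D_t\xi|^2\le C|s-t|. \tag{1.3}
$$

In [21, Remark 4.4], the term $M^{-1}$ is lowered to $M^{-2}$ when $q>8$.

We improve (1.2) in three ways.

1. **Quasi-optimality.** Up to a term of order $N^{-1}$, the error is equivalent to the error of best approximation in the finite transposition spaces (Theorem 3.1).

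2. **Lipschitz generators.** We bound the error for every Lipschitz $f$ and every $\xi\in L^2$ (Theorem 4.1). In particular, condition (1.3) alone gives $\Psi_{N,M}\le C(N^{-1}\log^2N+M^{-1})$. Neither $f$ nor $D\xi$ needs a further derivative. The factor $\log^2N$ is attained in an example, and it disappears if $D\xi$ is Hölder of an order above $\frac12$.

3. **Higher rates.** A hypothesis weaker than (H)$_1$ gives $C(N^{-1}+M^{-2})$, and this is optimal even if (H)$_m$ holds for all $m$. With $\kappa$ derivatives we obtain the optimal rate $M^{-\kappa}$, and with Gevrey data a stretched exponential rate (Theorem 4.4). In the last case, the dimension needed for a prescribed accuracy is quasi-polynomial, whereas (1.2) leads to an exponential dimension.

Several ingredients come from earlier work. Geiss and Steinicke [10] exploited piecewise constant Malliavin derivatives to obtain time regularity. We superpose such pieces over all scales, in the manner of the atomic spaces $U^2$ of Koch and Tataru [16]; see also [13]. Measuring the smoothness of a BSDE by coupling it with a second Brownian motion is the method of Geiss, Geiss and Gobet [9] and of Geiss and Ylinen [11]. We carry this coupling to arbitrary order and control the constants. Higher Malliavin differentiability of BSDEs was studied by Izumi [15], whose results we do not use.

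Section 2 collects the assumptions and tools. Section 3 proves quasi-optimality, and Section 4 derives the rates. Section 5 contains the lower bounds and an application to a rough functional.

## 2 Preliminaries

### 2.1 Notation and assumptions

The filtration $\{\mathcal F_t\}$ is the augmented filtration of $W$, and $\mathbb E_t=\mathbb E(\cdot\,|\mathcal F_t)$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\|\cdot\|$ for that of $L^2((0,T)\times\Omega)$, and $\|\cdot\|_{j,p}$ for that of the Malliavin–Sobolev space $\mathbb D^{j,p}$.

The component of $X$ in the $m$-th Wiener chaos is $X^{(m)}$, and $\Gamma_MX=\sum_{m\le M}X^{(m)}$. The symbol $\nabla$ denotes differentiation in $(y,Y)$, and $\Theta=(y,Y)$ is the solution of (1.1). Constants never depend on $N$ or $M$.

Two assumptions are always in force.

**(P)** $\tau=T/N$, $t_k=k\tau$ and $I_k=[t_k,t_{k+1})$.

**(B)** The generator is deterministic, $|f(t,0,0)|\le L$, and
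$$|f(s,y_1,Y_1)-f(t,y_2,Y_2)|\le L\big(|s-t|^{1/2}+|y_1-y_2|+|Y_1-Y_2|\big).$$

The next three are used only where stated. In them $A\ge1$ is a constant, and all bounds on $f$ are uniform in $t$.

**(H′)** The gradient $\nabla f$ exists and is $A$-Lipschitz in $(y,Y)$. Moreover $\xi\in\mathbb D^{2,2}\cap\mathbb D^{1,4}$ and, for all $s,t\in[0,T]$,
$$\|D_s\xi-D_t\xi\|_2^2\le A|s-t|,\qquad \|D_s\xi\|_4\le A,\qquad \|D_tD_s\xi\|_2\le A.$$

**(S)$_\kappa$** ($\kappa\ge3$) The derivatives $\nabla^rf$, $1\le r\le\kappa-1$, are bounded and Lipschitz in $(y,Y)$. For every $p<\infty$, we have $\xi\in\mathbb D^{\kappa,p}$ and $\sup_s\|D_s\xi\|_{\kappa-1,p}<\infty$.

**(G)** There is $\sigma\ge1$ such that $|\nabla^rf|\le A^r(r!)^\sigma$ for all $r\ge1$. Each of the variables $X=\xi$ and $X=D_s\xi$, $s\in[0,T]$, satisfies
$$\|X\|_p\le Ap^\sigma\quad(p\ge2),\qquad \|X-\Gamma_mX\|_2\le Ae^{-m^{1/\sigma}/A}\quad(m\ge0).$$

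Assumption (H)$_1$ of [21] implies (H′).

For processes and $p\ge2$, we use the norms
$$
\|X\|_{\mathsf S^p}=\operatorname*{ess\,sup}_t\|X(t)\|_p,\qquad
\|X\|_{\mathsf H^p}=\Big\|\Big(\frac1T\int_0^T|X|^2dt\Big)^{1/2}\Big\|_p,\qquad
\|X\|_{\mathsf I^p}=\Big\|\frac1T\int_0^T|X|\,dt\Big\|_p .
$$
They satisfy $\|X\|_{\mathsf I^p}\le\|X\|_{\mathsf H^p}\le\|X\|_{\mathsf S^p}$. For pairs we set $\|(v,Z)\|_{\mathsf E^p}=\|v\|_{\mathsf S^p}+\|Z\|_{\mathsf H^p}$.

### 2.2 Finite transposition spaces and solutions

Let $\mathcal G_N$ be generated by the increments $W(t_{k+1})-W(t_k)$, and put $\Gamma_M^N=\Gamma_M\mathbb E(\cdot\,|\mathcal G_N)$. The space $\mathbb H_{N,M}$ consists of the processes which, on each $I_k$, equal a fixed polynomial of degree at most $M$ in the first $k$ increments. Its dimension is $\sum_{k<N}\binom{kd+M}{M}$.

The finite transposition solution is the pair $(y_{N,M},Y_{N,M-1})\in\mathbb H_{N,M}^n\times\mathbb H_{N,M-1}^{n\times d}$ such that
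$$
\mathbb E\langle z(T),\Gamma_M^N\xi\rangle=\mathbb E\int_0^T\big[\langle z,f(\nu(t),y_{N,M},Y_{N,M-1})\rangle+\langle u,y_{N,M}\rangle+\langle v,Y_{N,M-1}\rangle\big]dt
$$
for all $(u,v)$ in the same product space. Here $z(t)=\int_0^{\mu(t)}u\,ds+\int_0^{\nu(t)}v\,dW$, and $\nu,\mu$ round down and up to the grid.

We use the following facts from [21, Theorem 3.3, Remark 3.4 and Theorem 4.2]. For all sufficiently large $N$ and every $M\ge1$, this solution exists and is unique. Its values $(y_k,Y_k)$ on $I_k$ satisfy, with $y_N=\Gamma_M^N\xi$,

$$
y_k=\mathbb E_{t_k}y_{k+1}-\tau\Gamma_Mf(t_k,y_k,Y_k),\qquad
Y_k=\tau^{-1}\mathbb E_{t_k}\big[y_{k+1}(W(t_{k+1})-W(t_k))^\top\big]. \tag{2.1}
$$

We always take $N\ge2$ in this range, with $\tau\le\min\{1,(72L^2)^{-1}\}$. The error is
$$
\Psi_{N,M}=\max_{0\le k\le N}\|y_k-y(t_k)\|_2^2+\|Y_{N,M-1}-Y\|^2 .
$$

### 2.3 Linear estimates

**Lemma 2.1.** *Let $B$ be a Brownian motion of any dimension. In its filtration, let $(v,Z)$ be a square-integrable solution of $dv=b\,dt+Z\,dB$, $v(T)=\eta$, where $|b|\le L(|v|+|Z|)+|r|$. Then, for $p\ge2$,*
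$$\|(v,Z)\|_{\mathsf E^p}\le C\sqrt p\,\big(\|\eta\|_p+\|r\|_{\mathsf I^p}\big),$$
*where $C$ depends only on $T$ and $L$. The same holds on each interval $[t,T]$.*

*Proof.* Put $X=|\eta|+\int_0^T|r|\,dt$. Apply the standard $L^2$ estimate [3, Proposition 3.2] on $[t,T]$ to $(v,Z)$ multiplied by the indicator of an event known at time $t$. This gives
$$|v(t)|^2+\mathbb E_t\int_t^T|Z|^2ds\le C\,\mathbb E_tX^2,$$
where conditioning refers to the filtration of $B$. Hence $\|v(t)\|_p\le C\|X\|_p$.

Garsia's lemma [5, Chapter VI] concerns a continuous increasing adapted process $K$ with $K_0=0$. If $\mathbb E_t(K_T-K_t)\le\mathbb E_t\zeta$ for all $t$, then $\|K_T\|_q\le q\|\zeta\|_q$ for $q\ge1$. Taking $K_t=\int_0^t|Z|^2ds$ and $q=p/2$ bounds $Z$. ∎

Suppose that $f$ is $C^1$ in $(y,Y)$, and put $a(t)=\nabla f(t,\Theta(t))$. For $\eta\in L^2_{\mathcal F_T}$, let $V[\eta]=(u[\eta],U[\eta])$ solve

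$$
du=aV\,dt+U\,dW,\qquad u(T)=\eta. \tag{2.2}
$$

If $\xi\in\mathbb D^{1,2}\cap L^4$, then by [8, Proposition 5.3] the columns of $Y$ are

$$
Y^\ell(s)=u[D^\ell_s\xi](s)\quad\text{for a.e. }s,\qquad \ell=1,\dots,d. \tag{2.3}
$$

### 2.4 Rotations of the Wiener space

Let $W'$ be an independent copy of $W$. For a functional $X$ of $W$, let $X^\theta$ be the same functional of $\cos\theta\,W+\sin\theta\,W'$. Set
$$\Delta_h^\kappa X=\sum_{j=0}^\kappa(-1)^{\kappa-j}\binom\kappa jX^{jh}.$$
If $S_m$ is a sum of $m$ independent symmetric signs, Mehler's formula gives

$$
\mathbb E\langle X^\theta,X^{\theta'}\rangle=\sum_m\cos^m(\theta-\theta')\|X^{(m)}\|_2^2=\sum_m\mathbb E\big[e^{i(\theta-\theta')S_m}\big]\|X^{(m)}\|_2^2. \tag{2.4}
$$

**Lemma 2.2.** *For $X\in L^2_{\mathcal F_T}$ and $\kappa\ge1$,*

$$
\|\Delta_h^\kappa X\|_2^2\ge\sum_m(2-2\cos^mh)^\kappa\|X^{(m)}\|_2^2, \tag{2.5}
$$

*with equality if $\kappa=1$. In particular, $\|X-\Gamma_{M-1}X\|_2\le C_\kappa\|\Delta^\kappa_hX\|_2$ for $h=M^{-1/2}$.*

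*Proof.* By (2.4), the left side of (2.5) equals $\sum_m\mathbb E[(2-2\cos hS_m)^\kappa]\,\|X^{(m)}\|_2^2$. Jensen's inequality gives (2.5). If $h=M^{-1/2}$ and $m\ge M$, then $0\le\cos^mh\le e^{-1/2}$, which gives the last assertion. ∎

**Lemma 2.3.** *Let $2\le p<\infty$.*

(i) *If $X\in\mathbb D^{\kappa,p}$, then $\theta\mapsto X^\theta$ is $C^\kappa$ in $L^p$. Its derivatives up to order $\kappa$ are bounded by $C\|X\|_{\kappa,p}$.*

(ii) *Let $X\in\mathbb D^{1,p}$, and obtain $\widetilde X$ by replacing the increments of $W$ on $(s,t]$ by those of $W'$. Then*
$$\|\widetilde X-X\|_p\le C_p\Big\|\Big(\int_s^t|D_rX|^2dr\Big)^{1/2}\Big\|_p .$$

*Proof.* By density, it suffices to consider polynomial functionals.

(i) On functionals of $(W,W')$, the rotations form a group of $L^p$ isometries. Its generator is $X\mapsto\delta(-D'X,DX)$, where $D'$ is the derivative in $W'$ and $\delta$ is the divergence for $(W,W')$. The divergence maps $\mathbb D^{j,p}$ vector fields continuously into $\mathbb D^{j-1,p}$ [18, Proposition 1.5.7]. The generator is therefore bounded from $\mathbb D^{j+1,p}$ to $\mathbb D^{j-1,p}$ by direct composition, but we need the loss of only one order, which we obtain as follows.

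For a functional $X$ of $W$ alone, differentiate $X(\cos\theta\,W+\sin\theta\,W')$ by the chain rule, and write $\dot W=-\sin\theta\,W+\cos\theta\,W'$. We need bounds for $D^jX[\dot W,\dots,\dot W]$ and for the terms in which $D^jX$ is paired with the rotated path itself. It is convenient to treat all these terms together by complex interpolation in chaos order, through the following identity.

Let $\partial$ be the generator and $\mathcal N$ the number operator of $(W,W')$. Then $\partial$ commutes with $\mathcal N$. Moreover, for polynomials $X$ and $X_1$,
$$\mathbb E\langle\partial X,X_1\rangle=\mathbb E\langle(-D'X,DX),(DX_1,D'X_1)\rangle.$$
This identity only bounds $\partial$ by $\mathcal N$. We therefore use the first-order structure directly: $\partial X=\int_0^TD_rX\,dW'(r)$ when $X$ depends on $W$ alone. Conditionally on $W$ this is Gaussian, so $\|\partial X\|_p\le C\|X\|_{1,p}$.

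More generally, consider the operators $X\mapsto(\delta')^jD^jX$, where $\delta'$ is the divergence in $W'$. For $X=X(W)$, the variable $(\delta')^jD^jX$ is, conditionally on $W$, a multiple integral of order $j$ in $W'$. By hypercontractivity, its $L^p$ norm is at most $C\|D^jX\|_p$, with the Hilbert–Schmidt norm inside.

Testing on the exponentials $\exp(\int h\,dW-\frac12\int|h|^2)$ gives the exact expansion

$$
X^\theta=\sum_{j\ge0}\frac{\sin^j\theta}{j!}\,(\delta')^j\,(\cos\theta)^{\mathcal N}D^jX , \tag{2.6}
$$

which is a finite sum for polynomials. Differentiate (2.6) $\kappa$ times at $\theta=0$. Only terms with $j\le\kappa$ remain. Since $\cos^m\theta=\exp(m\log\cos\theta)$ and $\log\cos\theta=O(\theta^2)$, the result is a fixed linear combination of the variables $(\delta')^j\mathcal N^iD^jX$ with $j+2i\le\kappa$.

By hypercontractivity and Meyer's inequalities [18, Section 1.5], which state that $\|(1+\mathcal N)^{j/2}X\|_p$ is equivalent to $\|X\|_{j,p}$ also for Hilbert-valued $X$, each of these variables has $L^p$ norm at most $C\|X\|_{\kappa,p}$. The rotations are isometries, so the same bound holds at every $\theta$. This proves (i).

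(ii) We use the Maurey–Pisier argument [20]. Rotate only the increments on $(s,t]$, through angles from $0$ to $\pi/2$. At each angle, the derivative has the law of $\int_s^tD_rX\,dW'(r)$. This variable is Gaussian given $W$, and integration over the angle gives the bound. ∎

In the filtration of $(W,W')$, the rotated solution satisfies
$$dy^\theta=f(t,\Theta^\theta)\,dt+\cos\theta\,Y^\theta dW+\sin\theta\,Y^\theta dW',\qquad y^\theta(T)=\xi^\theta.$$
Subtract (1.1) and use $|Y^\theta-Y|\le|\cos\theta\,Y^\theta-Y|+\theta^2|Y^\theta|$. Lemma 2.1 then yields, under (B) alone,

$$
\|\Theta^\theta-\Theta\|_{\mathsf E^p}\le C_p\big(\|\xi^\theta-\xi\|_p+\theta^2\|Y\|_{\mathsf H^p}\big). \tag{2.7}
$$

## 3 Quasi-optimality of finite transposition solutions

Put $\bar Y_k=\tau^{-1}\mathbb E_{t_k}\int_{I_k}Y\,dt$, and define
$$
\mathcal A_N=\|\xi-\mathbb E(\xi|\mathcal G_N)\|_2^2,\qquad
\mathcal R_N=\sum_{k<N}\int_{I_k}\|Y(t)-\bar Y_k\|_2^2\,dt,
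$$
$$
\mathcal T_{N,M}=\max_{k\le N}\|(I-\Gamma_M)y(t_k)\|_2^2+\|(I-\Gamma_{M-1})Y\|^2 .
$$
Thus $\mathcal R_N^{1/2}$ is the distance from $Y$ to the adapted processes that are constant on each $I_k$.

**Theorem 3.1.** *Assume (P) and (B), and let $\xi\in L^2_{\mathcal F_T}$. There is $C=C(T,L)$ such that*
$$
\max\{\mathcal A_N,\mathcal R_N,\mathcal T_{N,M}\}\le\Psi_{N,M}\le C\big[\tau(1+\|\xi\|_2^2)+\mathcal A_N+\mathcal R_N+\mathcal T_{N,M}\big].
$$

*Proof.* Each of the three quantities measures the distance from the solution to a space containing the numerical solution. This gives the lower bound.

**Step 1. The error equation.** Put
$$e_k=\Gamma_My(t_k)-y_k,\qquad F(t)=f(t,\Theta(t)),\qquad f_k=f(t_k,y_k,Y_k).$$
By (2.1) and martingale representation, there is an adapted process $Z$ with
$$y_{k+1}=y_k+\tau\Gamma_Mf_k+\int_{I_k}Z\,dW,\qquad Y_k=\tau^{-1}\mathbb E_{t_k}\int_{I_k}Z\,dt.$$
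The projection $\Gamma_M$ preserves adaptedness, and $\Gamma_M\int Y\,dW=\int\Gamma_{M-1}Y\,dW$. Applying it to (1.1) gives
$$e_k+\int_{I_k}(\Gamma_{M-1}Y-Z)\,dW=e_{k+1}-\int_{I_k}\Gamma_M(F-f_k)\,dt.$$
Write $\rho_k=\int_{I_k}\|\Gamma_{M-1}Y-Z\|_2^2\,dt$. For every $\lambda>0$, we obtain

$$
\|e_k\|_2^2+\rho_k\le(1+\lambda\tau)\|e_{k+1}\|_2^2+(\tau+\lambda^{-1})\int_{I_k}\|F-f_k\|_2^2\,dt. \tag{3.1}
$$

**Step 2. The generator term.** Set
$$
b_k=\tau^2+\int_{I_k}\Big[\|y(t)-y(t_k)\|_2^2+\|(I-\Gamma_M)y(t_k)\|_2^2+\|Y(t)-\bar Y_k\|_2^2+\|(I-\Gamma_{M-1})Y(t)\|_2^2\Big]dt .
$$
On $I_k$, the processes $Y-\bar Y_k$ and $\bar Y_k-Y_k$ are orthogonal. The second is the conditional average of $Y-Z$. Hence

$$
\int_{I_k}\|Y-Y_k\|_2^2\,dt\le2(b_k+\rho_k). \tag{3.2}
$$

Also $\int_{I_k}\|y-y_k\|_2^2\,dt\le3(b_k+\tau\|e_k\|_2^2)$. By (B),
$$\int_{I_k}\|F-f_k\|_2^2\,dt\le18L^2\big(b_k+\rho_k+\tau\|e_k\|_2^2\big).$$
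With $\lambda=72L^2$, inequality (3.1) becomes
$$(1-\tfrac\tau2)\|e_k\|_2^2+\tfrac12\rho_k\le(1+\lambda\tau)\|e_{k+1}\|_2^2+\tfrac12b_k .$$

**Step 3. Summation.** Since $\|e_N\|_2^2\le\mathcal A_N$, the discrete Gronwall inequality gives
$$\max_k\|e_k\|_2^2+\sum_k\rho_k\le C\Big(\mathcal A_N+\sum_kb_k\Big).$$
For $t\in I_k$, equation (1.1) gives $\|y(t)-y(t_k)\|_2^2\le C\int_{I_k}(1+\|\Theta(s)\|_2^2)\,ds$. Together with Lemma 2.1, this yields
$$\sum_kb_k\le C\big[\tau(1+\|\xi\|_2^2)+\mathcal R_N+\mathcal T_{N,M}\big].$$
The upper bound follows from (3.2) and the identity $y(t_k)-y_k=(I-\Gamma_M)y(t_k)+e_k$. ∎

**Remark 3.2.** The lower bound holds for every approximation from the same spaces, so Theorem 3.1 is a Céa lemma. The argument in [21] requires the chaos tail of $f(\cdot,y,Y)$. Here only the tail of $(y,Y)$ appears.

## 4 Error analysis

Let $\Pi$ denote averaging in time over the intervals $I_k$. We shall use the inequality

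$$
\mathcal A_N\le\|(I-\Pi)D\xi\|^2,\qquad\xi\in\mathbb D^{1,2}, \tag{4.1}
$$

which appears in [6, Section 2.4]. To verify it, complete the normalized indicators of the $I_k$ to an orthonormal basis of $L^2(0,T;\mathbb R^d)$ and expand $\xi$ in Hermite products. The left side sums the squared coefficients of the products involving an added basis vector. The right side weights each such term by its total degree in the added vectors.

### 4.1 Convergence rate for Lipschitz generators

A *step function* is a function $g=\sum_J\chi_J\eta_J$, where $J$ runs over a finite partition of $[0,T)$ into intervals and $\eta_J\in L^2_{\mathcal F_T}(\Omega;\mathbb R^{n\times d})$. Put $[g]^2=\sum_J\|\eta_J\|_2^2$. For $g\in L^2((0,T)\times\Omega)$, define
$$
\mathcal K_\tau(g)=\inf\Big\{\Big\|g-\sum_ig_i\Big\|+\sqrt\tau\sum_i[g_i]\Big\}.
$$
The infimum is over finite families of step functions, each with its own partition.

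**Theorem 4.1.** *Assume (P) and (B), and let $\xi\in L^2_{\mathcal F_T}$. There is $C=C(T,L,n,d)$ such that*
$$
\Psi_{N,M}^{1/2}\le C\sqrt\tau\,(1+\|\xi\|_2)+C\inf_{\eta\in\mathbb D^{1,2}}\Big\{\|\xi-\eta\|_2+\mathcal K_\tau(D\eta)+\frac{\|D\eta\|}{\sqrt M}\Big\}.
$$

*Proof.* **Step 1. Reduction.** The quantity $\Phi=(\mathcal A_N+\mathcal R_N+\mathcal T_{N,M})^{1/2}$ is a seminorm of $\Theta$, bounded by $C\|\Theta\|_{\mathsf E^2}$. By Lemma 2.1, replacing $(\xi,f)$ by $(\eta,\tilde f)$ changes $\Phi$ by at most $C(\|\xi-\eta\|_2+\sup|f-\tilde f|)$.

Mollification in $(y,Y)$ preserves the Lipschitz constant of $f$. For $\eta\in\mathbb D^{1,2}$, the variables $\Gamma_m\eta$ lie in $L^4$ and converge to $\eta$ in $\mathbb D^{1,2}$. The functional $\mathcal K_\tau$ is $1$-Lipschitz in $L^2$. In view of Theorem 3.1, it therefore suffices to prove

$$
\Phi\le C\big(\mathcal K_\tau(D\xi)+M^{-1/2}\|D\xi\|\big) \tag{4.2}
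$$

when $f$ is $C^1$ in $(y,Y)$ and $\xi\in\mathbb D^{1,2}\cap L^4$.

**Step 2. Time regularity.** Define $(\mathsf Pg)(s)=u[g(s)](s)$, column by column. This operator is linear, and $\|\mathsf Pg\|\le C\|g\|$ by Lemma 2.1. By (2.3), $Y=\mathsf PD\xi$.

Let $\operatorname{dist}(X)$ be the distance from $X$ to the adapted processes that are constant on each $I_k$. We claim that every step function satisfies

$$
\operatorname{dist}(\mathsf Pg)^2\le C\tau[g]^2. \tag{4.3}
$$

If $I_k$ lies in one of the intervals $J$, approximate $\mathsf Pg$ on $I_k$ by $u[\eta_J](t_k)$. By (2.2),
$$\int_{I_k}\|u[\eta_J](s)-u[\eta_J](t_k)\|_2^2\,ds\le C\tau\int_{I_k}\|V[\eta_J](s)\|_2^2\,ds .$$
The sum over all $I_k\subset J$ is at most $C\tau\|\eta_J\|_2^2$.

On the remaining grid intervals, approximate by zero. Each $J$ meets at most two of them, so its contribution there is at most
$$2\tau\sup_s\|u[\eta_J](s)\|_2^2\le C\tau\|\eta_J\|_2^2.$$
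The intervals $J$ are disjoint, so summation proves (4.3).

Since $\operatorname{dist}$ is a seminorm bounded by $\|\cdot\|$, we conclude that
$$\mathcal R_N^{1/2}=\operatorname{dist}(\mathsf PD\xi)\le C\mathcal K_\tau(D\xi).$$
The same division of the grid intervals shows that $\|(I-\Pi)g\|^2\le2\tau[g]^2$ for step functions. Hence (4.1) gives $\mathcal A_N^{1/2}\le C\mathcal K_\tau(D\xi)$.

**Step 3. Chaos truncation.** The equality case of (2.5) gives $\|\xi^h-\xi\|_2\le h\|D\xi\|$, and Step 2 gives $\|Y\|\le C\|D\xi\|$. Apply (2.7) and Lemma 2.2 with $\kappa=1$ and $h=M^{-1/2}$. This yields $\mathcal T_{N,M}\le CM^{-1}\|D\xi\|^2$ and completes the proof of (4.2). ∎

For $\xi\in\mathbb D^{1,2}$, set
$$\omega(\delta)^2=\sup_{0<h\le\delta}\int_0^{T-h}\|D_{s+h}\xi-D_s\xi\|_2^2\,ds,\qquad 0<\delta\le T.$$

**Corollary 4.2.** *Assume (P) and (B).*

(i) *If $\xi\in\mathbb D^{1,2}$ and $\omega(\delta)\le A\delta^\alpha$ for some $\alpha>0$, then*
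$$
\Psi_{N,M}\le\frac CM+C\begin{cases}N^{-2\alpha},&\alpha<\frac12,\\ N^{-1}\log^2N,&\alpha=\frac12,\\ N^{-1},&\alpha>\frac12.\end{cases}
$$
*Condition (1.3) implies the hypothesis with $\alpha=\frac12$.*

(ii) *For every $\xi\in L^2_{\mathcal F_T}$ and all integers $j,m\ge1$,*
$$
\Psi_{N,M}\le C\Big[\|\xi-\Gamma_m^j\xi\|_2^2+(1+\|\xi\|_2^2)\Big(\frac{mj}N+\frac mM\Big)\Big].
$$

*Proof.* (i) Put $g=D\xi$. Let $\Pi_i$ average over the $2^i$ dyadic intervals of length $\delta_i=T2^{-i}$. Then
$$\|g-\Pi_ig\|^2=\frac1{\delta_i}\sum_J\iint_{s<t,\ s,t\in J}\|g(t)-g(s)\|_2^2\,ds\,dt\le\omega(\delta_i)^2 .$$
Take $g_0=\Pi_0g$ and $g_i=(\Pi_i-\Pi_{i-1})g$ for $1\le i\le i_*=\lfloor\log_2N\rfloor$. We have $[g_i]=\delta_i^{-1/2}\|g_i\|$, and $\|g_i\|\le\omega(\delta_{i-1})$ for $i\ge1$. Therefore
$$\mathcal K_\tau(g)\le\omega(\delta_{i_*})+N^{-1/2}\Big(\|g\|+\sum_{i=1}^{i_*}2^{i/2}\omega(\delta_{i-1})\Big).$$
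Sum the series and apply Theorem 4.1 with $\eta=\xi$.

(ii) Take $\eta=\Gamma^j_m\xi$. Then $\|D\eta\|^2\le m\|\xi\|_2^2$. Moreover, $D\eta$ is a step function on $j$ equal intervals, so $\tau[D\eta]^2=(j/N)\|D\eta\|^2$. ∎

**Remark 4.3.** Part (ii) makes the convergence theorem [21, Theorem 4.7] quantitative. The bound on $\mathcal R_N$ in Step 2 concerns the exact solution, so it can also be used in the analysis of other Euler schemes.

For Lipschitz functionals of a diffusion, [23] gives $\mathcal R_N\le C/N$ without a logarithm. Corollary 4.2 does not recover that structural result, which can be inserted directly into Theorem 3.1.

### 4.2 Convergence rate for smooth generators

**Theorem 4.4.** *Assume (P), (B) and (H′).*

(i) *We have $\Psi_{N,M}\le C(N^{-1}+M^{-2})$.*

(ii) *If (S)$_\kappa$ also holds, then $\Psi_{N,M}\le C(N^{-1}+M^{-\kappa})$.*

(iii) *If (G) also holds, then $\Psi_{N,M}\le C(N^{-1}+e^{-cM^\gamma})$, where $c>0$ and $\gamma>0$ depends only on $\sigma$.*

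We first treat the time discretization. The next lemma is a version of [14, Theorem 2.6] for systems, with lower moment assumptions.

**Lemma 4.5.** *Under (P), (B) and (H′), we have $\mathcal A_N+\mathcal R_N\le C\tau$.*

*Proof.* The bound for $\mathcal A_N$ follows from (4.1). Define $Y(s)$ by (2.3) for every $s$. It suffices to prove $\|Y(t)-Y(s)\|_2^2\le C(t-s)$ for $s<t$.

Let $\eta=D^\ell_s\xi$ and $V=(u,U)=V[\eta]$. Then
$$Y^\ell(t)-Y^\ell(s)=u[D^\ell_t\xi-D^\ell_s\xi](t)+\mathbb E_s\int_s^taV\,dr+\big(u(t)-\mathbb E_su(t)\big).$$
By Lemma 2.1 and (H′), the first two terms are $O(\sqrt{t-s})$ in $L^2$.

Let a tilde denote the replacement in Lemma 2.3(ii). The third term equals $\mathbb E(u(t)-\widetilde u(t)\,|\,\mathcal F_T)$. On $[t,T]$, the original and modified equations are driven by the same increments. Two applications of Lemma 2.1 on this interval give
$$
\|u(t)-\widetilde u(t)\|_2\le C\big(\|\eta-\widetilde\eta\|_2+\|\Theta-\widetilde\Theta\|_{\mathsf H^4(t,T)}\|V\|_{\mathsf H^4}\big)
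\le C\big(\|\eta-\widetilde\eta\|_2+\|\xi-\widetilde\xi\|_4\|\eta\|_4\big).
$$
Lemma 2.3(ii) and (H′) bound the right side by $C\sqrt{t-s}$. ∎

*Proof of Theorem 4.4.* By Theorem 3.1 and Lemma 4.5, only $\mathcal T_{N,M}$ remains to be estimated.

**Step 1. Two identities.** In the filtration of $(W,W')$, define $\mathcal L(\eta,r)=(v,Z)$ by solving
$$dv=[a(v,Z)+r]\,dt+Z\,dW+Z'dW',\qquad v(T)=\eta.$$
For a pair $X=(X',X'')$, put $\Lambda X=(0,X'')+\mathcal L(0,a(0,X''))$. These operators are linear and do not depend on $\theta$. By Lemma 2.1,

$$
\|\mathcal L(\eta,r)\|_{\mathsf E^p}\le C\sqrt p\,(\|\eta\|_p+\|r\|_{\mathsf I^p}),\qquad
\|\Lambda X\|_{\mathsf E^p}\le C\sqrt p\,\|X\|_{\mathsf E^p}. \tag{4.4}
$$

Let $Q^\theta=f(t,\Theta^\theta)-f(t,\Theta)-a(\Theta^\theta-\Theta)$. Comparing the rotated equation with (1.1), we find
$$(y^\theta,\cos\theta\,Y^\theta)-\Theta=\mathcal L\big(\xi^\theta-\xi,\ Q^\theta+(1-\cos\theta)\,a(0,Y^\theta)\big).$$
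Equivalently,

$$
\Theta^\theta=\Theta+\mathcal L(\xi^\theta-\xi,Q^\theta)+(1-\cos\theta)\Lambda\Theta^\theta. \tag{4.5}
$$

The same computation for $V=V[\eta]$ gives

$$
V^\theta=\mathcal L\big(\eta^\theta,(a^\theta-a)V^\theta\big)+(1-\cos\theta)\Lambda V^\theta. \tag{4.6}
$$

**Step 2. Proof of (i).** By (2.7) and Lemma 2.3(i),
$$\|Q^\theta\|_{\mathsf I^2}\le C\|\Theta^\theta-\Theta\|_{\mathsf H^4}^2\le C\theta^2.$$
Also $\xi^\theta=\xi+\theta\xi_1+O(\theta^2)$ in $L^2$ for some $\xi_1$. Hence (4.5) gives
$$\Theta^\theta=\Theta+\theta\mathcal L(\xi_1,0)+O(\theta^2)\quad\text{in }\mathsf E^2.$$
Thus $\|\Delta_h^2\Theta\|_{\mathsf E^2}\le Ch^2$, and Lemma 2.2 yields $\mathcal T_{N,M}\le CM^{-2}$.

**Step 3. Proof of (ii).** Fix a scale of norms indexed by $p$. Write $X^\theta\in\mathcal J_j$ if, in every norm of the scale, $X^\theta$ is a polynomial in $\theta$ of degree less than $j$ plus $O(|\theta|^j)$ as $\theta\to0$. Thus $\mathcal J_0$ means bounded.

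By Hölder's inequality, such expansions may be multiplied according to $\mathsf S\times\mathsf S\to\mathsf S$ and $\mathsf H\times\mathsf H\to\mathsf I$. Lemma 2.3(i) gives $\xi^\theta\in\mathcal J_\kappa$, and $(D_s\xi)^\theta\in\mathcal J_{\kappa-1}$ uniformly in $s$.

We prove inductively that
$$\Theta^\theta\in\mathcal J_j(\mathsf E)\quad(1\le j\le\kappa),\qquad\Theta^\theta\in\mathcal J_j(\mathsf S)\quad(1\le j\le\kappa-1).$$
The first assertion for $j=1$ follows from (2.7).

We need one observation. Suppose that $j\ge2$ and $\Theta^\theta\in\mathcal J_{j-1}(\mathsf S)$. Then $\Theta^\theta-\Theta=O(|\theta|)$, and its $r$-th tensor power lies in $\mathcal J_{j+r-2}(\mathsf S)$. If the derivatives of $\phi$ of orders $1,\dots,j-1$ are bounded and Lipschitz, Taylor's formula gives

$$
\phi(\Theta^\theta)-\phi(\Theta)-\nabla\phi(\Theta)(\Theta^\theta-\Theta)\in\mathcal J_j(\mathsf S). \tag{4.7}
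$$

*The assertion in $\mathsf E$.* Let $2\le j\le\kappa$, and assume both assertions for $j-1$. By (4.7) with $\phi=f$, we have $Q^\theta\in\mathcal J_j(\mathsf I)$. Since $1-\cos\theta=O(\theta^2)$, the last term of (4.5) lies in $\mathcal J_j(\mathsf E)$. Hence $\Theta^\theta\in\mathcal J_j(\mathsf E)$.

*The assertion in $\mathsf S$.* Let $j\le\kappa-1$. Assume the first assertion for $j$ and, if $j\ge2$, the second for $j-1$. Then $a^\theta-a$ belongs to $\mathcal J_j(\mathsf H)$ and is $O(|\theta|)$. For $j=1$ this follows from the Lipschitz property of $\nabla f$. For $j\ge2$ it follows from (4.7) with $\phi=\nabla f$.

Take $V=V[D^\ell_s\xi]$. If $V^\theta\in\mathcal J_{i-1}(\mathsf E)$ and $i\le j$, then $(a^\theta-a)V^\theta\in\mathcal J_i(\mathsf I)$. By (4.6), it follows that $V^\theta\in\mathcal J_i(\mathsf E)$. Starting from $\mathcal J_0$, we reach $V^\theta\in\mathcal J_j(\mathsf E)$, uniformly in $s$ and $\ell$. Evaluating the first component at time $s$ and using (2.3) gives $\Theta^\theta\in\mathcal J_j(\mathsf S)$.

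This closes the induction. In particular $\|\Delta_h^\kappa\Theta\|_{\mathsf E^2}=O(h^\kappa)$, and Lemma 2.2 gives (ii).

**Step 4. Taylor coefficients of Gevrey data.** Assume (G), and let $X$ be $\xi$ or $D_s\xi$. For $l\in\mathbb Z$, put
$$\widehat X_l=\frac1{2\pi}\int_0^{2\pi}e^{-il\theta}X^\theta\,d\theta.$$
Then $\|\widehat X_l\|_{2p}\le A(2p)^\sigma$. By (2.4), for $l\ne0$,
$$\|\widehat X_l\|_2^2=\sum_m\mathbb P(S_m=l)\|X^{(m)}\|_2^2\le\|X-\Gamma_{|l|-1}X\|_2^2 .$$
Interpolation between $L^2$ and $L^{2p}$, with exponent $1/(p-1)$ on the $L^2$ norm, gives
$$\|\widehat X_l\|_p\le A(2p)^\sigma\exp\big(-(|l|-1)^{1/\sigma}/(Ap)\big).$$
Hence $X^\theta=\sum_le^{il\theta}\widehat X_l$ is smooth in every $L^p$, uniformly in $s$.

From now on, a subscript $j$ denotes the coefficient of $\theta^j$. Differentiate the Fourier series $j$ times and use $e^{-z}\le(\beta/z)^\beta$ with $\beta=\sigma(j+2)$. We obtain

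$$
\|X_j\|_p\le\big(Cp(j+1)\big)^{3\sigma(j+1)}. \tag{4.8}
$$

The induction of Step 3 now applies at every order. Thus $\Theta^\theta$, $a^\theta$ and $V^\theta$ have expansions of all orders, where $V=V[\eta]$ and $\eta=D^\ell_s\xi$. Put
$$\Sigma_j(\phi)=\sum_{r=2}^j\frac1{r!}\sum_{\substack{j_1+\dots+j_r=j\\ j_1,\dots,j_r\ge1}}\nabla^r\phi(\Theta)[\Theta_{j_1},\dots,\Theta_{j_r}].$$
Let $c_i$ be the Taylor coefficients of $1-\cos\theta$, so that $|c_i|\le1$. Comparing coefficients in (4.5) and (4.6) gives, for $j\ge1$,

$$
\begin{aligned}
\Theta_j&=\mathcal L(\xi_j,\Sigma_j(f))+\sum_{i=2}^jc_i\Lambda\Theta_{j-i},\\
a_j&=\nabla^2f(\Theta)\Theta_j+\Sigma_j(\nabla f),\\
V_j&=\mathcal L\Big(\eta_j,\sum_{i=1}^ja_iV_{j-i}\Big)+\sum_{i=2}^jc_i\Lambda V_{j-i}.
\end{aligned}\tag{4.9}
$$

**Step 5. Proof of (iii).** Fix $\kappa\ge1$. Put $p_*=64\kappa$ and $x=(A_1p_*)^{6\sigma}$, where $A_1$ is a large constant depending only on the data.

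For $1\le w\le32\kappa$, say that a quantity has *weight $w$* in a scale if its norm with exponent $p_*/w$ is at most $x^w$. By Hölder's inequality, (4.4), (4.8) and (G), the following rules hold when $A_1$ is large enough.

- A weight may be increased, and weights add under products.
- Applying $\mathcal L$ or $\Lambda$, or summing at most $\max\{p_*,d+1\}$ terms, adds at most $1$.
- Applying $\nabla^rf(\Theta)$ with $r\le\kappa+1$ adds at most $r$.
- For $j\le\kappa$, the variables $\xi_j$ and $\eta_j$ have weight $j+1$.
- The pairs $\Theta_0$ and $V_0$ have weight $2$ in $\mathsf E$.

Put $w_j=32(j-1)$. We claim that for $1\le j\le\kappa$, uniformly in $s$ and $\ell$,

$$
\Theta_j\text{ has weight }w_j+7\text{ in }\mathsf E,\qquad
V_j\text{ has weight }w_j+15\text{ in }\mathsf E,\qquad
\Theta_j\text{ has weight }w_j+16\text{ in }\mathsf S. \tag{4.10}
$$

Assume this for all smaller indices, and let $\phi$ be $f$ or $\nabla f$. The $r$-th term of $\Sigma_j(\phi)$ contains at most $j^{r-1}\le x^{r-1}$ products. Its weight in $\mathsf S$ is therefore at most
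$$(r+1)+(r-1)+(32j-16r)=32j-14r\le w_j+4.$$
Thus $\Sigma_j(\phi)$ has weight $w_j+5$. The terms $\Lambda\Theta_{j-i}$ and $\Lambda V_{j-i}$ with $i\ge2$ have weight $w_j+3$.

The first line of (4.9) now gives $\Theta_j$ the weight $w_j+7$ in $\mathsf E$. The second gives $a_j$ the weight $w_j+10$ in $\mathsf H$.

In the scale $\mathsf I$, the product $a_jV_0$ has weight $w_j+12$. For $1\le i<j$, the product $a_iV_{j-i}$ has weight
$$w_i+w_{j-i}+25=w_j-7.$$
Summing these products, applying $\mathcal L$, and adding the remaining terms gives $V_j$ the weight $w_j+15$. Finally, (2.3) gives $\Theta_j$ the weight $w_j+16$ in $\mathsf S$. This proves (4.10).

In particular, $\|\Theta_\kappa\|_{\mathsf E^2}\le x^{32\kappa}$. Divide (2.5) by $h^{2\kappa}$ and let $h\to0$. We have $(2-2\cos^mh)/h^2\to m$, and $h^{-\kappa}\Delta_h^\kappa\Theta\to\kappa!\,\Theta_\kappa$ in $\mathsf E^2$. Fatou's lemma therefore yields
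$$M^\kappa\,\mathcal T_{N,M}\le C(\kappa!)^2x^{64\kappa}\le(C_1\kappa)^{386\sigma\kappa},$$
with $C_1$ independent of $\kappa$.

Let $\gamma=1/(386\sigma)$. For large $M$, choose $\kappa=\lfloor(M/e)^\gamma/C_1\rfloor$. Then $\mathcal T_{N,M}\le e^{-\kappa}$, which proves (iii). ∎

**Remark 4.6.** To guarantee $\Psi_{N,M}\le\varepsilon$ by means of (1.2), one takes $N$ and $M$ of order $\varepsilon^{-1}$. The dimension of $\mathbb H_{N,M}$ is then exponential in $\varepsilon^{-1}$.

In case (iii), it suffices to take $M$ of order $\log^{1/\gamma}(1/\varepsilon)$. Since $\dim\mathbb H_{N,M}\le N(dN+1)^M$, the dimension is at most $\exp\big(C\log^{1+1/\gamma}(1/\varepsilon)\big)$.

We have not optimized $\gamma$. The Picard and Monte Carlo errors studied in [21] are not included in $\Psi_{N,M}$.

## 5 Examples

Throughout this section $n=d=1$. The lower bounds come from Theorem 3.1, so they apply to every approximation from the finite transposition spaces.

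**Example 5.1 (The rates in $N$ are optimal).** Let $f=0$ and
$$\xi=\int_0^T\int_0^t\log(t-s)\,dW(s)\,dW(t).$$
Then $D_s\xi=\int_0^T\log|s-r|\,dW(r)$. By scaling,
$$\|D_s\xi-D_t\xi\|_2^2\le|s-t|\int_{\mathbb R}\big(\log|z|-\log|z-1|\big)^2dz,$$
and the integral is finite. Thus (1.3) holds.

On the other hand, $Y(t)=\int_0^t\log(t-s)\,dW(s)$. Therefore
$$\Psi_{N,M}\ge\sum_k\int_{I_k}\|Y(t)-\mathbb E_{t_k}Y(t)\|_2^2\,dt=N\int_0^\tau\!\!\int_0^r\log^2z\,dz\,dr\ge\frac T2\,\tau\log^2\tau .$$
So the factor $\log^2N$ in Corollary 4.2 is exact. This example satisfies all of (H′) except the uniform bound on $D_tD_s\xi$. That bound therefore cannot be omitted from Theorem 4.4.

For $0<\alpha<\frac12$, take $f=0$ and $\xi=\int_0^Tt^{\alpha-1/2}dW(t)$. Scaling gives $\omega(\delta)\le C\delta^\alpha$, while the first grid interval alone gives $\mathcal R_N\ge c\tau^{2\alpha}$.

Finally, $f=0$ and $\xi=W(T)^2$ satisfy all our assumptions and give $\mathcal R_N=2T\tau$.

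**Example 5.2 (The exponents of $M$ are optimal).** Fix an integer $\kappa\ge1$ and a positive sequence $\varepsilon_M\to0$. We construct a quadratic terminal value with a smooth kernel, and a generator with bounded continuous derivatives of orders $1,\dots,\kappa$, such that

$$
\limsup_{M\to\infty}\ \frac{M^\kappa}{\varepsilon_M}\,\inf_N\Psi_{N,M}=\infty. \tag{5.1}
$$

Let $T=3$. Choose smooth functions $h_1,h_2,\varrho$ as follows:

- $h_1$ is supported in $[0,1]$ and $\int h_1^2=1$;
- $h_2=0$ on $[0,1]$ and $h_2=1$ on $[2,3]$;
- $\varrho$ is supported in $[2,3]$ and $\int\varrho=1$.

Choose increasing integers $M_j\ge2$ with $\varepsilon_{M_j}\le8^{-j}$, and put $\lambda_j=2\sqrt{M_j}$. Define
$$\zeta=\int_0^3h_1\,dW,\qquad\xi=\zeta\int_0^3h_2\,dW,$$
$$f(t,y,Y)=\varrho(t)\varphi(Y),\qquad\varphi(z)=\sum_{j\ge1}2^{-j}\lambda_j^{-\kappa}\cos(\lambda_jz).$$
On $[1,3]$, the solution is
$$Y(t)=h_2(t)\zeta,\qquad y(t)=\zeta\int_0^th_2\,dW-\varphi(\zeta)\int_t^3\varrho\,ds.$$
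Since $\tau\le1$, some grid point lies in $[1,2]$. Thus $\Psi_{N,M}\ge\|(I-\Gamma_M)\varphi(\zeta)\|_2^2$ for $M\ge2$.

The normalized Hermite coefficient of $\cos(\lambda\zeta)$ vanishes in odd degree. In even degree $m$ it equals $(-1)^{m/2}\lambda^me^{-\lambda^2/2}/\sqrt{m!}$. Its sign does not depend on $\lambda$, so the terms of $\varphi$ cannot cancel.

Chebyshev's inequality for the Poisson law with mean $\lambda_j^2=4M_j$ gives
$$\|\Gamma_{M_j}\cos(\lambda_j\zeta)\|_2^2\le\frac4{9M_j}\le\frac29,\qquad\text{whereas}\qquad\|\cos(\lambda_j\zeta)\|_2^2\ge\frac12.$$
Consequently $\Psi_{N,M_j}\ge4^{-j-1}(4M_j)^{-\kappa}$ for every $N$, and (5.1) follows.

The case $\kappa=1$ shows that the term $M^{-1}$ in Corollary 4.2(i) is optimal. For $\kappa=2$, the data satisfy (H′) as well as (H)$_m$ of [21] for every $m$. For $\kappa\ge3$, they satisfy (H′) and (S)$_\kappa$. Thus the exponents in Theorem 4.4(i) and (ii) are optimal.

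**Example 5.3 (A rough functional).** Let $0<H<\frac12$. Put $K(z)=z^{H-1/2}$ for $z>0$ and $K(z)=0$ otherwise. For Lipschitz functions $\varphi$ and $\psi$, set
$$W^H(t)=\int_0^tK(t-s)\,dW(s),\qquad\xi=\varphi\Big(\int_0^T\psi(W^H(t))\,dt\Big).$$
The Lipschitz chain rule [18, Proposition 1.2.4] gives $\xi\in\mathbb D^{1,2}$ and
$$|D_{s+h}\xi-D_s\xi|\le C\int_{\mathbb R}|K(z)-K(z-h)|\,dz\le Ch^{H+1/2}.$$
Corollary 4.2(i) applies with $\alpha=H+\frac12$. Hence $\Psi_{N,M}\le C(N^{-1}+M^{-1})$ for every generator satisfying (B). In general these data are not covered by [14] or [21], since $\xi$ need not have a second Malliavin derivative and $f$ need not be differentiable.
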